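\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Wd}{Wd}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\oo}{\mathfrak o}
\newcommand{\p}{\mathfrak p}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}
\newcommand{\tG}{\widetilde G}
\newcommand{\ve}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hecke Subalgebras in Every Residual Characteristic]{Hecke Subalgebras and Newforms for the Metaplectic Cover of $\SL_2$ in Every Residual Characteristic}
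\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a finite extension of $\Q_p$, with $p=2$ allowed, and let $\eta$ be a genuine character of $\ov{K_0(\p^n)}$ with arbitrary nebentypus. We prove that the genuine Hecke algebra $H(\ov{\SL_2(\oo)}//\ov{K_0(\p^n)},\eta)$ is commutative. We find its dimension, its characters, and the dimensions of the corresponding representations of $\ov{\SL_2(\oo)}$.

For every irreducible genuine representation of the metaplectic group, and at every level, we then determine the space of $\eta$-type vectors as a module over this algebra. It is multiplicity free. The characters that occur are read off from the conductor and the twisted root numbers of the local Shimura lift. This gives conductors and dimension formulas over all dyadic fields, and a description of newvectors by Hecke operators.

As an application, we decompose cusp forms of half-integral weight, of any level and nebentypus, into Hecke eigenspaces satisfying multiplicity one, and identify the newforms in each.
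\end{abstract}

\keywords{Metaplectic groups, Hecke algebras, dyadic fields, local newforms, half-integral weight.}
\maketitle

\section{Introduction}

Spaces of cusp forms of half-integral weight are usually not multiplicity free under the Hecke operators away from the level. Kohnen \cite{Ko} and Ueda \cite{U1,U2} recovered multiplicity one on certain subspaces by using further operators at the primes dividing the level. Loke and Savin \cite{LS} and Baruch and Purkait \cite{BP1,BP2} placed such operators inside genuine Hecke algebras of the metaplectic group. Recently Baruch, Karameris and Purkait \cite{BKP} studied the subalgebra $H_n(\eta)$ of level $p^n$ supported on the maximal compact subgroup, over $\Q_p$ with $p$ odd and $\eta$ quadratic. They showed that it is commutative of dimension $2n$, decomposed the associated induced representation, and computed the action on vectors of minimal level. Their stated further aim is an eigenspace description of newforms of levels $4M$ and $8M$ with $M$ odd.

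Here we remove the restrictions on the field, the prime and the character, and we determine the action at all levels. Let $F$ be any $p$-adic field and put $e=\ord(2)$. For $\xi\in F^\times$, let $c_\xi$ be the conductor of $\eta$ measured against the Weil representation attached to $\xi$. Theorem~\ref{thm:algebra} shows that $H_n(\eta)$ is always commutative. Above the lowest level, the characters which first appear at level $n$ correspond to the sets
\[
\xi\,\oo^{\times2}U^{n-c_\xi},\qquad \ord\xi=-n,
\]
where $U^r$ is the usual filtration of the units. Their values are the Gauss periods of these sets. The lowest level is equally explicit. Over $\Q_2$ with trivial nebentypus, for instance, the dimensions at levels $4,8,16,32,64,\dots$ are $2,3,6,8,12,\dots$.

Now let $\pi$ be an irreducible genuine representation whose central character agrees with $\eta$, and let $f$ be the conductor of its local Shimura lift. By Theorem~\ref{thm:action}, the character attached to $\xi$ occurs in $\pi$ at most once. It occurs exactly when $\pi$ has a Whittaker model with respect to $\xi$ and
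\[
f\le\max\Bigl\{n-2e,\ \Bigl\lceil\frac{n+c_\xi}{2}\Bigr\rceil-e\Bigr\}.
\]
Theorem~\ref{thm:new} detects equality here by a single operator, when $\pi$ is unitary. Theorem~\ref{thm:global} is the global consequence. It gives an eigenspace description of newforms for every level divisible by $4$ and every nebentypus.

Much is known for odd $p$. In that case the cover splits over $\SL_2(\oo)$, and the decomposition of the induced representation for any character is due to Nevins \cite{Ne}; see \cite{Kar} for tame covers of higher degree. For odd $p$, Ishimoto found the conductors \cite{I1,I2}, the dimensions of the fixed spaces (with a bound on the conductor of $\eta$ in the supercuspidal case) \cite{I1}, and a local version of the Kohnen--Ueda theory \cite{I2}. Roberts and Schmidt \cite{RS} counted local newforms over all levels together, without locating the levels.

The main new case is therefore $p=2$. There the smallest types, which come from the Weil representation, were studied in \cite{LS,HI,TW}, and levels $4$ and $8$ over $\Q_2$ in \cite{BP1,BP2}. Over $\Q$, Waldspurger's work \cite{W2} contains local computations at $2$ under an extra hypothesis. Trace identities have led to newform theories at levels $8M$ and $16M$ with $M$ odd and square-free \cite{MMR}, and at level $2^m$ with quadratic character \cite{U3}. For dyadic branching rules of the linear group, see \cite{KN}. We know of no earlier determination of the algebra, or of the fixed spaces in all representations, over dyadic fields.

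We use no construction of supercuspidal representations. Multiplicity one comes from Gelfand's involution argument. The algebra is diagonalized by restricting to an abelian group that acts simply transitively, which is Schur's method for permutation groups \cite{Wi}. The occurrence of a character is decided through Waldspurger's theta correspondence \cite{W1,W3}. Our test functions are local variants of the kernels of Shintani \cite{Sh} and Niwa \cite{Ni}, and the orbit computation is a local relative of the classification of binary forms in \cite{GKZ}.

Section~2 sets up the algebra and proves multiplicity one. Section~3 finds its characters. Section~4 determines its action on irreducible representations, and Section~5 treats modular forms.

\section{The Hecke Subalgebra for an Arbitrary Character}

Let $F$ be a finite extension of $\Q_p$, with integers $\oo$, maximal ideal $\p=\varpi\oo$ and residue field of order $q$. Put $e=\ord(2)$, $U^0=\oo^\times$ and $U^r=1+\p^r$, and take $\vol(\oo)=1$. Fix an additive character $\psi$ of conductor $0$. Write $\chi_a=(a,\cdot)$ for the Hilbert symbol and $c(\cdot)$ for conductor exponents. We use the following standard facts \cite[\S63]{OM}, \cite[Ch.~XV]{Se}. For $s>2e$ we have $U^s=(U^{s-e})^2$. Moreover
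\begin{equation}\label{eq:index}
\kappa(s):=[\oo^\times:\oo^{\times2}U^s]=
\begin{cases}q^{\lfloor s/2\rfloor},&0\le s\le 2e,\\ 2q^e,&s>2e,\end{cases}
\end{equation}
\begin{equation}\label{eq:hilbert}
c(\chi_a)\le r\iff a\in F^{\times2}U^{2e+1-r}\qquad(1\le r\le 2e).
\end{equation}
Thus $c(\chi_u)\le\max\{0,2e+1-s\}$ for $u\in U^s$. Also $c(\chi_a)\le 2e+1$, with equality exactly when $\ord a$ is odd.

Let $\tG$ be the metaplectic double cover of $G=\SL_2(F)$. A bar denotes inverse image in $\tG$. Put $K=\SL_2(\oo)$, $K_n=K_0(\p^n)$, $h(u)=\diag(u,u^{-1})$ and $T_0=h(\oo^\times)$, and let $B_0$ be the upper triangular subgroup of $K$. The upper and lower unipotent groups lift uniquely to $\tG$; we write $x(b)$ and $y(t)$ for the lifts. Put $w=x(1)y(-1)x(1)$. The conjugation action of $\GL_2(F)$ lifts uniquely to $\tG$ and respects these lifts.

For $a\in F^\times$, the Weil representation $\omega_a=\omega_a^+\oplus\omega_a^-$ on $\mathcal S(F)$ satisfies
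\[
\omega_a(x(b))\phi(z)=\psi(abz^2)\phi(z),\qquad
\omega_a(\tilde h)\phi(z)=\ve_a(\tilde h)|u|^{1/2}\phi(uz).
\]
Here $\tilde h$ lies over $h(u)$, and $\ve_a$ is a genuine character with $\ve_{ab}=\ve_a\chi_b$. The element $w$ sends $\phi$ to a multiple of $\hat\phi(z)=\int\phi(s)\psi(2asz)\,ds$, and $y(t)$ multiplies $\hat\phi(z)$ by $\psi(-atz^2)$. Applying these formulas to $\one_\oo$ shows that $\ve_a|_{\ov{T_0}}$ is $w$-invariant. It also shows that $\ov{K_{2e}}$ acts on $\one_\oo\in\omega_1$ by a character extending $\ve_1$.

Fix an arbitrary genuine character $\eta$ of $\ov{T_0}$. Define characters $\eta_a$ of $\oo^\times$ and integers $c_a$, $n_0$ by
\[
\eta=\ve_a\eta_a,\qquad c_a=c(\eta_a),\qquad n_0=\max\{1,2e,c_1\}.
\]
Thus $\eta_1$ is the nebentypus and $\eta_a=\eta_1\chi_a$. For $r\ge\max\{1,c_a\}$ we view $\eta_a$ as a character of $K_r$ through the upper left entry. For $n\ge n_0$, the product $\ve_1\eta_1$ extends $\eta$ to a character of $\ov{K_n}$ trivial on $x(\oo)$ and $y(\p^n)$. Note that $c_\xi\le n$ whenever $\ord\xi=-n\le-n_0$.

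For $n\ge n_0$, let $H_n(\eta)$ be the convolution algebra of functions on $\ov K$ transforming on both sides by $\eta^{-1}$ under $\ov{K_n}$, with $\vol(\ov{K_n})=1$. It acts on the space $V_\eta^{K_n}(\pi)$ of $(\ov{K_n},\eta)$-eigenvectors of any smooth representation $\pi$. Its simple modules are the spaces $V_\eta^{K_n}(\sigma)$, where $\sigma$ runs over the constituents of
\[
I(n)=\Ind_{\ov{K_n}}^{\ov K}\eta .
\]
Let $\mathcal I$ be its identity. Since $K_1=B_0\,y(\p)$ and $K\setminus K_1=K_ny(1)K_n$, the algebra is spanned by
\[
\mathcal T(t)=\mathcal I*\delta_{y(t)}*\mathcal I,\qquad t\in\oo .
\]

\begin{lem}\label{lem:bigcell}
The elements of $H_n(\eta)$ supported on $\ov K\setminus\ov{K_1}$ form a space of dimension $1$ if $\eta_1^2=1$, and of dimension $0$ otherwise.
\end{lem}

\begin{proof}
This set is the double coset of $w$. The group $\ov{K_n}\cap w\ov{K_n}w^{-1}$ is generated by $\ov{T_0}$, $x(\p^n)$ and $y(\p^n)$. So the coset supports a function if and only if $\eta|_{\ov{T_0}}$ is $w$-invariant. Conjugation by $w$ fixes $\ve_1$ and inverts $\eta_1$.
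\end{proof}

\begin{prop}\label{prop:multone}
The restriction to $\ov K$ of an irreducible admissible representation of $\tG$ is multiplicity free.
\end{prop}

\begin{proof}
The anti-automorphism $\iota(g)=\Ad(\diag(1,-1))g^{-1}$ preserves $\ov K$. It fixes every $x(b)$, every $y(t)$ and the kernel of the cover. We claim that $\iota(g)$ is $\ov K$-conjugate to $g$ whenever the image $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $g$ is not central.

The binary form $v\mapsto\det(v,gv)$ has coefficients $c$, $d-a$, $-b$. One of its values at $(1,0)$, $(0,1)$, $(1,1)$ divides all three. After conjugating by $\ov K$, we may therefore assume that $c\ne0$ and $(d-a)/c\in\oo$. Up to the kernel of the cover, $g=x(s)y(c)x(s')$ with $s=(a-1)/c$ and $s'=(d-1)/c$. Hence $\iota(g)=x(s'-s)\,g\,x(s-s')$, which proves the claim.

It follows that $\iota$ fixes each element of the algebra $\mathcal A$ of $\ov K$-conjugation invariant functions in $C_c^\infty(\tG)$. So $\mathcal A$ is commutative. By irreducibility, every endomorphism of a $\ov K$-isotypic component comes from $C_c^\infty(\tG)$. By averaging, every $\ov K$-endomorphism comes from $\mathcal A$. These endomorphisms thus commute.
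\end{proof}

\section{Characters of the Hecke Subalgebra}

\subsection{A partition of $F$}
Choose $a_0$ of order $-n_0$ with $c_{a_0}$ as small as possible, and put
\[
i_0=\Bigl\lfloor\frac{n_0-\max\{1,c_{a_0}\}}2\Bigr\rfloor,\qquad
L_i=\{a_0z^2:z\in\oo\}+\p^{2i-n_0}\quad(0\le i\le i_0).
\]
The \emph{blocks of level $n_0$} are the sets $L_i\setminus L_{i+1}$ for $0\le i<i_0$, and $\Omega_0=L_{i_0}$. The \emph{blocks of level $n>n_0$} are the sets
\[
\xi\,\oo^{\times2}U^{n-c_\xi},\qquad\ord\xi=-n .
\]
An element of order $-n$ in a block of level $n$ is called \emph{leading}. If $\eta_1^2=1$ we call $\Omega_0$ \emph{special}. All other blocks are \emph{ordinary}. For integers $n$ and $c$, set
\[
m(n,c)=\max\Bigl\{n-2e,\ \Bigl\lceil\frac{n+c}2\Bigr\rceil-e\Bigr\}.
\]
If $n-2e>c$ then $m(n,c)=n-2e>c$. Otherwise $m(n,c)$ equals the second entry and is at most $c$.

Finally, let $\mathcal F$ be the family consisting of the ideals $\p^{-n}$ with $n\ge n_0$ and the sets
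\[
L(a,r)=\{az^2:z\in F\}+\p^{-r},\qquad a\in F^\times,\quad r\ge\max\{1,c_a\}.
\]

\begin{lem}\label{lem:blocks}\
\begin{enumerate}
\item The blocks partition $F$. Two points lie in the same block if and only if they lie in the same members of $\mathcal F$. Every block has leading elements, and $\vol L_i=q^{n_0-i}$.
\item For an ordinary block $\Omega$ of level $n$, the integer $m(\Omega)=m(n,c_\xi)$ is positive and independent of the leading element $\xi$. For the $i$-th block of level $n_0$ it is $n_0-e-i$, and it is then at most $c_\xi$.
\item If $\Omega_0$ is ordinary, then $m(\Omega_0)\le c(\eta_1^2)$. If it is special, then $n_0-e-i_0=1$ and its leading elements satisfy $m(n_0,c_\xi)\le1$. We then put $m(\Omega_0)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ord\xi=-n<-n_0$. A set $L(a,r)$ with $r\ge n$ contains $\p^{-n}$. Suppose $\xi\in L(a,r)$ with $r<n$. Changing $a$ by a square, we may assume $a\in\xi U^{n-r}$. Then $c(\chi_{a\xi})\le r$ because $n\ge2e+1$, so $c_\xi\le r$. The elements of order $-n$ in $L(a,r)$ form the set $\xi\oo^{\times2}U^{n-r}$.

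If $n=2e+1$, then $c_1\le2e$, so $c_\xi=n$ for all $\xi$ of order $-n$. No such $L(a,r)$ exists, and these $\xi$ form one block. If $n\ge2e+2$, then $c_\xi<n$, and the smallest of the above sets is $\xi\oo^{\times2}U^{n-c_\xi}$. (For $c_\xi=0$ use $U^{n-1}\subset\oo^{\times2}$.) The function $\xi'\mapsto c_{\xi'}$ is constant on this set, since $c(\chi_u)\le\max\{0,c_\xi-1\}$ for $u\in U^{n-c_\xi}$. This proves (1) and (2) above level $n_0$.

Next suppose $\max\{1,c_a\}\le r<n_0$. Then $c_1\le2e+1$, since otherwise $c_a=c_1=n_0$. Hence $e\ge1$, $n_0\in\{2e,2e+1\}$ and $r\le2e$. Now $n_0=2e+1$ if and only if $c(\chi_a)=2e+1$. Thus
\begin{equation}\label{eq:parity}
\max\{1,c_a\}<n_0\ \Longrightarrow\ \ord a\equiv n_0\pmod 2 .
\end{equation}
We may assume $\ord a=-n_0$. Then $c_{a_0}\le r$, and $a\in a_0\oo^{\times2}U^{2e+1-r}$ by \eqref{eq:hilbert}. Therefore
\[
L(a,r)\cap\p^{-n_0}=a_0\bigl(\{z^2:z\in\oo\}+\p^{s}\bigr),\qquad s=n_0-r\le2e .
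\]
For $s\le 2e$, we have $z^2\equiv z'^2\pmod{\p^s}$ if and only if $z\equiv z'\pmod{\p^{\lceil s/2\rceil}}$. So the last set has volume $q^{n_0-\lfloor s/2\rfloor}$ and equals $L_{\lfloor s/2\rfloor}$. Taking $a=a_0$ gives all the $L_i$. The elements of order $-n_0$ in $L_i$ form $a_0\oo^{\times2}U^{2i}$, and these sets decrease strictly by \eqref{eq:index}. This proves (1).

By \eqref{eq:index} and \eqref{eq:hilbert}, an element $\xi$ of order $-n_0$ lies in $L_i$ exactly when $c_\xi\le n_0-2i$. If $c_\xi=0$, then $\eta_1^2=1$ and $\xi$ lies in the special block. A leading element of the $i$-th block with $c_\xi\ge1$ has $\lfloor(n_0-c_\xi)/2\rfloor=i$. It also has $n_0-2e\le c_\xi$, since $c_\xi=n_0$ when $n_0>2e+1$. This gives (2).

If $\eta_1^2=1$, then $n_0\le 2e+1$ and $c_a=0$ for some $a$. By \eqref{eq:parity}, $i_0=\lfloor(n_0-1)/2\rfloor=n_0-e-1$; this is also clear when $n_0=1$. The bound on $m(n_0,c_\xi)$ follows from $c_\xi\le n_0-2i_0$.

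Finally let $b=c(\eta_1^2)\ge1$. If $n_0>2e+1$, then $m(\Omega_0)=c_1-e\le b$, because $U^{c_1-1}=(U^{c_1-1-e})^2$. Otherwise, note that $\eta_1$ is trivial on $(U^b)^2\supset\oo^{\times2}\cap U^{2b-1}$. So it agrees on $U^{2b-1}$ with a quadratic character, and $c_a\le2b-1$ for some $a$. By \eqref{eq:parity} and $c_{a_0}\le n_0$, we get $c_{a_0}\le2b-1$. Thus $m(\Omega_0)\le m(2e+1,2b-1)=b$.
\end{proof}

\subsection{Representations of the Iwahori subgroup}
The \emph{spectrum} of a smooth representation of $\ov{K_1}$ is the set of $\xi\in F$ such that the character $y(t)\mapsto\psi(-\xi t)$ of $y(\p)$ occurs in it. It is a union of cosets of $\p^{-1}$.

\begin{prop}\label{prop:iwahori}
The representation $X=\Ind_{\ov{B_0}}^{\ov{K_1}}\eta$ is a direct sum of inequivalent irreducible representations $\rho_\Omega$, one for each block $\Omega$. The spectrum of $\rho_\Omega$ is $\Omega$, and $\dim\rho_\Omega=q^{-1}\vol\Omega$. Its $(\ov{B_0},\eta)$-eigenvector is unique up to a scalar, and is given on $y(\p)$ by
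\begin{equation}\label{eq:lambda}
\lambda_\Omega(t)=\frac1{\vol\Omega}\int_\Omega\psi(-\xi t)\,d\xi .
\end{equation}
\end{prop}

\begin{proof}
Restriction to $y(\p)$ identifies $X$ with $C^\infty(\p)$, so each character of $y(\p)$ occurs once. Hence $X$ is multiplicity free, and the spectra of its constituents partition $F$. By Frobenius reciprocity, a constituent with spectrum $S$ has a unique eigenvector $\varphi$ up to a scalar. This vector represents evaluation at $1$, so we may take $\varphi(y(t))=\int_S\psi(-\xi t)\,d\xi$. It remains to show that $S$ is a block.

\smallskip\noindent\emph{Each member of $\mathcal F$ is the spectrum of a subrepresentation.}
For $\p^{-n}$ take $\Ind_{\ov{K_n}}^{\ov{K_1}}\eta$. For $L(a,r)$, consider the functions $k\mapsto\eta_a(k)\,(\omega_a(k)\phi)(0)$ on $\ov{K_r}$, extended by zero. They form a $\ov{K_r}$-stable subspace of $X$, spanned on $y(\p)$ by the functions $\one_{\p^r}(t)\psi(-atz^2)$ with $z\in F$. Its translates by $y(\p)$ span a $\ov{K_1}$-stable space with spectrum $L(a,r)$. By Lemma~\ref{lem:blocks}, $S$ is contained in a block.

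\smallskip\noindent\emph{The set $S$ is a union of blocks.}
For $t\in\p$, $b\in\oo$ and $z=1+tb$ we have
\[
y(t)x(b)=x(b/z)\,\tilde h\,y(t/z)
\]
for some lift $\tilde h$ of $h(z^{-1})$. Hence
\begin{equation}\label{eq:relations}
\varphi(y(t))=\eta(\tilde h)\varphi(y(t/z)),\qquad \varphi(y(tu^2))=\varphi(y(t))\quad(u\in\oo^\times).
\end{equation}
For $t\ne0$ let $\gamma(t)=\lim_{k\to\infty}\int_{\p^{-k}}\psi(-ts^2)\,ds$. The limit is attained once $k$ is large in terms of $\ord t$. It is $|2t|^{-1/2}$ times a Weil index, so $\gamma(at)=C_a\chi_a(t)\gamma(t)$ with a constant $C_a\neq 0$; see \cite[Appendix]{Rao}. The truncated integrals are, up to constants, the values at $y(t)$ of the diagonal matrix coefficients of the $(\ov{B_0},\ve_1)$-eigenvectors $\one_{\p^{k-e}}\in\omega_1$. So $\gamma$ satisfies \eqref{eq:relations} with $\ve_1$ in place of $\eta$.

On the set $\ord t=r\ge1$, the quotient $R(t)=\varphi(y(t))/\gamma(t)$ is therefore invariant under $\oo^{\times2}$, and $R(t/z)=\eta_1(z)R(t)$ for $z\in U^r$. Thus $R$ is a combination of characters $\chi_a$ with $c_a\le r$. In other words, $\varphi(y(t))$ is there a combination of the $\gamma(at)$ with $c_a\le r$. Now
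\[
\int_{\ord t=r}\gamma(at)\psi(\xi t)\,dt=q^{-r}D_{a,r}(\xi)-q^{-r-1}D_{a,r+1}(\xi),
\]
where $D_{a,r}(\xi)=\vol\{s\in F:as^2\in\xi+\p^{-r}\}$. Choose $n\ge n_0$ with $S\subset\p^{-n}$. By Fourier inversion, on $\p^{-n}$ the function $\one_S$ is a combination of a constant and of functions $D_{a,r}$ with $r\ge\max\{1,c_a\}$.

It suffices to see that each such $D_{a,r}$ is constant on blocks. It vanishes off $L(a,r)$. On $L(a,r)$ we may assume $\xi=as_0^2$. If $\ord\xi\ge-r-2e$, then $a(s_0+s)^2\in\xi+\p^{-r}$ is equivalent to $as^2\in\p^{-r}$, so $D_{a,r}(\xi)$ is independent of $\xi$. If $\ord\xi=-l<-r-2e$, the solutions form the set $s_0\{u:u^2\in U^{l-r}\}$, whose volume depends only on $l$. Since $r+2e\ge n_0$, Lemma~\ref{lem:blocks} completes the proof.
\end{proof}

\subsection{The constituents of $I(n)$}
Put $\sigma_\Omega=\Ind_{\ov{K_1}}^{\ov K}\rho_\Omega$. If $\eta_1^2=1$, there are two square classes $a$ with $c_a=0$. We represent them by elements of order $-\nu$ with $\nu\in\{2e,2e+1\}$. For such $a$, let $\sigma^a\subset\omega_a^+$ be the space of even functions on $\oo/\p^{\nu-e}$. It is stable under $w$ and $x(\oo)$, hence under $\ov K$.

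\begin{thm}\label{thm:algebra}
For every $F$, every $\eta$ and every $n\ge n_0$, the algebra $H_n(\eta)$ is commutative. The representation $I(n)$ is multiplicity free, and it is the sum of the $\sigma_\Omega$ over the blocks of level at most $n$.
\begin{enumerate}
\item If $\Omega$ is ordinary, then $\sigma_\Omega$ is irreducible of dimension $(1+q^{-1})\vol\Omega$. The associated character of $H_n(\eta)$ is $\mathcal T(t)\mapsto\lambda_\Omega(t)$, with $\lambda_\Omega(t)$ given by \eqref{eq:lambda} for all $t\in\oo$.
\item If $\Omega_0$ is special, then $\sigma_{\Omega_0}$ has dimension $d=(q+1)q^e$ and has two constituents. For $c_a=0$ one of them is $\sigma^a$. Its dimension is $d'=q^e$ if $\nu=2e$, and $d'=d/2$ if $\nu=2e+1$. The characters of $\sigma^a$ and of its complement send $\mathcal T(t)$ to
\[
\lambda^a(t)=\int_\oo\psi(-atz^2)\,dz\qquad\text{and}\qquad\frac{d\lambda_{\Omega_0}(t)-d'\lambda^a(t)}{d-d'} .
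\]
\item The dimension of $H_{n_0}(\eta)$ is $i_0+2$ if $\eta_1^2=1$, and $i_0+1$ otherwise. For $n>n_0$,
\[
\dim H_n(\eta)-\dim H_{n-1}(\eta)=\frac1{2q^e}\sum_{\xi\in\varpi^{-n}\oo^\times/\oo^{\times2}}\kappa(n-c_\xi).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The sum decomposition follows from Proposition~\ref{prop:iwahori} by induction in stages. Let $b$ be the number of blocks of level at most $n$. Let $\delta$ be $1$ if $\eta_1^2=1$, and $0$ otherwise. By that proposition and Lemma~\ref{lem:bigcell},
\[
\sum_{\Omega,\Omega'}\dim\Hom_{\ov K}(\sigma_\Omega,\sigma_{\Omega'})=\dim H_n(\eta)=b+\delta .
\]
The diagonal terms are positive and the others come in equal pairs. So the latter vanish. Exactly $\delta$ of the $\sigma_\Omega$ are reducible, with two inequivalent constituents. This proves multiplicity freeness and commutativity. It also proves (3), since the block of $\xi$ consists of $2q^e/\kappa(n-c_\xi)$ cosets of $\oo^{\times2}$.

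Suppose $c_a=0$, and let $\phi_a\in\sigma^a$ satisfy $\hat\phi_a=\one_\oo$. This is a $(\ov{B_0},\eta)$-eigenvector. The $\ov{K_1}$-module it generates has spectrum $\{az^2:z\in\oo\}+\p^{-1}=\Omega_0$, so it is $\rho_{\Omega_0}$. For $z\in\oo$, the class of $az^2$ modulo $\oo$ determines $\pm z$ modulo $\p^{\nu-e}$. Hence $y(\oo)\phi_a$ spans $\sigma^a$, and $\sigma^a$ is a quotient of $\sigma_{\Omega_0}$. Counting even functions gives its dimension $d'<d$. So $\sigma_{\Omega_0}$ is the reducible summand.

The eigenvalue of $\mathcal T(t)$ on a unit eigenvector $v$ of a constituent is $\langle y(t)v,v\rangle$. For $\phi_a$ this gives $\lambda^a(t)$. For the unit eigenvector of $\rho_\Omega\subset\sigma_\Omega$, the same coefficient is $\lambda_\Omega(t)$; both sides vanish when $t$ is a unit. This proves (1).

That last vector is proportional to the projection to $\sigma_\Omega$ of the unit vector $\varphi_0\in I(n)$ supported on $\ov{K_n}$. The projection of $\varphi_0$ to a constituent $\sigma$ has squared norm $\dim\sigma/\dim I(n)$. To see this, compute the trace of the projection in an orthonormal basis of translates of $\varphi_0$. Thus $\lambda_{\Omega_0}$ is the average of the two characters in (2), weighted by dimension.
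\end{proof}

\begin{remark}
For $F=\Q_p$ with $p$ odd and $\eta_1^2=1$, we recover the dimension $2n$ and the eigenvalues of \cite{BKP}. Their operator $\mathcal V_{r,\delta}$ is $\frac{p-1}2p^{n-r-1}\mathcal T(\delta p^r)$. For $F=\Q_2$ and $c_1\le2$, the constituents first appearing at level $n$ are as follows.
\[
\begin{array}{c|ccccc}
n&2&3&4&5&\ge6\\\hline
\text{dimensions}&2,\,4&6&3,\,3,\,6&12,\,12&3\cdot2^{n-4}\text{ (four times)}\\
m(\Omega)&1&2&2&3&n-2
\end{array}
\]
\end{remark}

\section{Action of $H_n(\eta)$ on Irreducible Representations}

Let $(\pi,V)$ be an irreducible admissible genuine representation of $\tG$. We call $\pi$ \emph{compatible} if the center of $\tG$ acts by $\eta$. Otherwise all the spaces $V_\eta^{K_n}(\pi)$ vanish.

\subsection{The theta correspondence}
We say that $\pi$ is \emph{$a$-generic} if it has a nonzero functional transforming under $x(b)$ by $\psi(ab)$. Equivalently, there is $\ell_a\ne0$ with
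\[
\ell_a(\pi(y(t))v)=\psi(-at)\ell_a(v).
\]
We put $\ell_a=0$ if $\pi$ is not $a$-generic. A nonzero vector in a smooth representation of $F$ survives in some twisted Jacquet module \cite{BZ}. Hence, for $\xi\notin\oo$,
\begin{equation}\label{eq:sheaf}
\int_\oo\psi(\xi t)\pi(y(t))v\,dt\ne0\ \Longrightarrow\ \ell_{\xi'}(v)\ne0\text{ for some }\xi'\in\xi+\oo .
\end{equation}

Let $\mathbb V$ be the space of binary forms $Q=[A,B,C]=CX^2+BXY+AY^2$, with quadratic form $\Delta(Q)=B^2-4AC$. The group $\PGL_2(F)$ acts by $(gQ)(v)=Q(vg)/\det g$. Let $\theta_a$ be the theta lift defined by the Weil representation of $\tG\times\PGL_2(F)$ on $\mathcal S(\mathbb V)$ in which $x(b)$ acts by $\psi(ab\Delta)$. We use the following results of Waldspurger \cite{W1,W3}; see also \cite{GS}. They hold in every residual characteristic.

\begin{enumerate}
\item[(W1)] Each $\ell_a$ is unique up to a scalar, and $\ell_a\neq0$ for some $a$. The map $\theta_a$ is a bijection from the $a$-generic $\pi\not\simeq\omega_a^+$ onto the infinite-dimensional irreducible representations of $\PGL_2(F)$.
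\item[(W2)] Suppose $\pi$ is not an even Weil representation. Then $\Wd(\pi)=\theta_a(\pi)\otimes\chi_a$ is the same for all $a$ such that $\pi$ is $a$-generic. Together with the central character, it determines $\pi$. Moreover $\pi$ is $a$-generic if and only if a lift $z$ of $-1$ acts by $\epsilon(\frac12,\Wd(\pi)\otimes\chi_a)\,\ve_a(z)$.
\item[(W3)] The only preimage under $\Wd$ of an irreducible principal series $\pi(\mu,\mu^{-1})$ is the principal series induced from $\ve_1\mu$. The preimages of $\mathrm{St}\otimes\chi_a$ are $\omega_a^-$ and $\mathrm{St}_a$. Here $\mathrm{St}_a$ is the irreducible subrepresentation of the principal series induced from $\ve_a|\cdot|^{1/2}$, and the quotient is $\omega_a^+$.
\end{enumerate}
We also use $\pi^\vee\simeq\pi\circ\Ad(\diag(1,-1))$ \cite[Ch.~4]{MVW}. Extend $\eta_1$ to $F^\times$ in any way, and put
\[
f=c(\Wd(\pi)\otimes\eta_1),\qquad\text{or}\qquad f=2c_a\quad\text{if }\pi=\omega_a^+ .
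\]
Thus $f$ is the conductor of the local Shimura lift, a representation of $\GL_2(F)$ with central character $\eta_1^2$. In all cases $f\ge c(\eta_1^2)$.

\subsection{Whittaker functionals}
For $j\ge0$, let $V_j\subset V$ be the space of $(\ov{T_0},\eta)$-eigenvectors fixed by $x(\p^{-j})$. In particular $V_0=\bigcup_nV_\eta^{K_n}(\pi)$.

\begin{prop}\label{prop:whittaker}
Let $\pi$ be $\xi$-generic, with $\ord\xi=-n$. Put $l=n-j$ and $c=c_\xi$.
\begin{enumerate}
\item If $l\ge\max\{1,2e,c\}$ and $\ell_\xi(V_j)\ne0$, then $f\le\max\{1,m(l,c)\}$.
\item Suppose $m(l,c)\ge\max\{1,f\}$. If $\pi$ is compatible, or if $m(l,c)\le c$, then $\ell_\xi(V_j)\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $m=\max\{1,m(l,c)\}$ and $\alpha=l-2e$.

\smallskip\noindent\textbf{I. Reduction.}
Conjugation by $J=w\diag(\xi^{-1},1)$ sends $x(b)$ to $y(-b/\xi)$ and $y(t)$ to $x(-\xi t)$. Composing with $\Ad J$ turns the Weil representations attached to $\xi$ into those attached to $1$. It turns $\eta$ into $\ve_1\chi$, where $\chi=\eta_\xi^{-1}$ has conductor $c$.

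Replace $\pi$ by $\pi\circ\Ad J$. Then $\ell_\xi$ becomes a functional $\ell$ transforming under $x(b)$ by $\psi(b)$. The space $V_j$ becomes the space $V'$ of $(\ov{T_0},\ve_1\chi)$-eigenvectors fixed by $y(\p^l)$. Either $\pi=\omega_1^+$ and $f=2c$, or $\tau=\theta_1(\pi)$ is infinite-dimensional. In the second case $f=c(\tau\otimes\chi)=c(\tau\otimes\chi^{-1})$, since $\tau$ is self-dual.

\smallskip\noindent\textbf{II. The even Weil representation.}
Here $\ell(\phi)=\phi(1)$. If $c=0$, then (1) is trivial and $\one_\oo$ proves (2). Let $c\ge1$. A vector of type $\ve_1\chi$ is a finite combination of the functions $\chi\one_{\varpi^k\oo^\times}$. Their Fourier transforms have the disjoint supports $\ord z=-k-e-c$. So $\ell(V')\ne0$ if and only if $\chi(-1)=1$ and $l\ge2e+2c$. The last inequality is equivalent to $m(l,c)\ge2c$. This proves both parts.

From now on $\pi\not\simeq\omega_1^+$, and we fix an equivariant surjection $\mathrm{pr}:\mathcal S(\mathbb V)\to\pi\otimes\tau$.

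\smallskip\noindent\textbf{III. Formulas for the two actions.}
Let $\mathbf x(s)$, $\mathbf y(t)$ be the upper and lower unipotent elements of $\PGL_2(F)$, and let $\mathbf d(u)=\diag(u,1)$. They send $[A,B,C]$ respectively to
\begin{equation}\label{eq:action}
[A,B+2As,C+Bs+As^2],\quad[A+Bt+Ct^2,B+2Ct,C],\quad[A/u,B,uC].
\end{equation}
Put $\Phi^\flat(X,Y;B)=\int\Phi([X/4,B,C])\psi(-CY)\,dC$. In this mixed model, $g\in\tG$ acts by
\begin{equation}\label{eq:mixed}
(g\Phi)^\flat(v;\cdot)=\omega_1(g)\,\Phi^\flat(vg;\cdot),\qquad v\in F^2 .
\end{equation}
Let $\beta_\chi(C)=\int_{\oo^\times}\chi(Y)^{-1}\psi(CY)\,dY$. This function is $\oo$-periodic, and $\beta_\chi(uC)=\chi(u)\beta_\chi(C)$ for units $u$. Its support is $\varpi^{-c}\oo^\times$ if $c\ge1$, and $\p^{-1}$ if $c=0$.

\smallskip\noindent\textbf{IV. Proof of (1).}
The group $\mathbf x(F)$ acts on $\Phi^\flat$ fiberwise over $F^2$. It acts trivially over $0$, and by $\psi(-sB)$ over $(0,1)$. Since $\tG$ is transitive on $F^2\setminus\{0\}$, the map
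\[
\Phi\longmapsto E_\Phi,\qquad E_\Phi(g)=(g\Phi)^\flat(0,1;1),
\]
identifies the $(\mathbf x(F),\psi^{-1})$-coinvariants of $\mathcal S(\mathbb V)$ with the genuine compact induction of $\psi$ from $x(F)$. Let $\ell_\tau$ be the corresponding Whittaker functional on $\tau$. The nonzero map $(1\otimes\ell_\tau)\mathrm{pr}$ factors through these coinvariants. By Frobenius reciprocity,
\begin{equation}\label{eq:pairing}
\langle(1\otimes\ell_\tau)\mathrm{pr}(\Phi),v'\rangle=\int_{x(F)\backslash G}E_\Phi(g)\,\ell'(\pi^\vee(g)v')\,dg\qquad(v'\in\pi^\vee),
\end{equation}
where $\ell'$ is a nonzero $\psi^{-1}$-Whittaker functional on $\pi^\vee$.

Suppose $\ell(V')\ne0$. Averaging over $x(\oo)$ gives a $(\ov{K_l},\ve_1\chi)$-eigenvector not killed by $\ell$. Conjugation by $\diag(1,-1)$ turns $\ve_1$ into $\ve_{-1}=\ve_1^{-1}$ and fixes $\chi$. So $\pi^\vee$ has a $(\ov{K_l},\ve_1^{-1}\chi)$-eigenvector $v'$ with $\ell'(v')\ne0$. Take
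\[
\Phi=\one_{\p^\alpha}(A)\one_\oo(B)\beta_{\chi^{-1}}(C),\qquad
\Phi^\flat=\one_{\p^l}(X)\,\chi(Y)\one_{\oo^\times}(Y)\,\one_\oo(B).
\]
By \eqref{eq:mixed}, $\Phi$ is a $(\ov{K_l},\ve_1\chi^{-1})$-eigenvector, $E_\Phi$ is supported on $x(F)\ov{K_l}$, and $E_\Phi(1)=1$. So \eqref{eq:pairing} is a positive multiple of $\ell'(v')$, and $\mathrm{pr}(\Phi)\ne0$.

With $c'=\max\{1,c\}$ we have $m\ge\alpha\ge0$, $2m\ge\alpha+c'$ and $m+e\ge c'$. By \eqref{eq:action}, $\Phi$ is therefore fixed by $\mathbf x(\oo)$ and $\mathbf y(\p^m)$, and $\mathbf d(u)\Phi=\chi(u)\Phi$ for units $u$. Thus $\tau\otimes\chi^{-1}$ has a nonzero vector fixed by $\mathbf x(\oo)$, $\mathbf y(\p^m)$ and $\mathbf d(\oo^\times)$. These generate the subgroup of $\GL_2(\oo)$ with bottom row congruent to $(0,1)$ modulo $\p^m$. By Casselman's theorem \cite{Cas}, $f\le m$.

\smallskip\noindent\textbf{V. Proof of (2).}
Let $\beta=\beta_\chi$ if $c\ge1$, and $\beta=\one_\oo$ if $c=0$. For $k$ large put
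\[
\Phi=\one_{\p^\alpha}(A)\one_{\p^{-k}}(B)\beta(C).
\]
By \eqref{eq:mixed}, $\Phi$ has type $\ve_1\chi$ and is fixed by $y(\p^l)$. It suffices to show that $\Theta(\Phi)\ne0$, where $\Theta=(\ell\otimes1)\mathrm{pr}$.

The nonzero map $\Theta$ factors through restriction to the quadric $\Delta=1$. This quadric is the orbit of $Q_0=[0,1,0]$, whose stabilizer is $\mathbf d(F^\times)$. Hence
\begin{equation}\label{eq:period}
\langle\Theta(\Phi),u\rangle=\int_{\PGL_2(F)/\mathbf d(F^\times)}\Phi(gQ_0)\,\Lambda(\tau(g)^{-1}u)\,dg\qquad(u\in\tau^\vee\simeq\tau),
\end{equation}
for a nonzero $\mathbf d(F^\times)$-invariant functional $\Lambda$. Such a functional is unique up to a scalar \cite{W1}. In the Kirillov model we may thus take it to be the value at $s=\frac12$ of $L(s,\tau)^{-1}\int u(a)|a|^{s-1/2}d^\times a$; see \cite{JL}. Note that $L(s,\tau)$ has no pole at $\frac12$, because $\pi(|\cdot|^{1/2},|\cdot|^{-1/2})$ is reducible.

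On the quadric we use the chart
\[
\mathbf y(t)\mathbf x(C)Q_0=[t+Ct^2,\ 1+2Ct,\ C],
\]
in which the invariant measure is $dt\,dC$. Let $R$ be the compact open set given by $t\in\p^m$ and $\beta(C)\ne0$. On $R$ we have $A\in\p^\alpha$, so $\Phi=\beta(C)$ there.

We claim that the support of $\Phi$ on the quadric is $R\cup(-R)$. Let $Q$ lie in this support, with $C\ne0$. The $t$-coordinates of $Q$ and $-Q$ are $t=(B-1)/2C$ and $t'=(B+1)/2C$, so
\[
t'-t=1/C,\qquad A=Ctt' .
\]
Replacing $Q$ by $-Q$ if necessary, assume $|t|\le|t'|$. Then $|Ct'|\ge1$, so both $t$ and $Ct^2$ lie in $\p^\alpha$. This gives $t\in\p^m$. (When $c=0$ we have $m=\alpha$.) If $C=0$, then $c=0$ and $\pm Q=[t,1,0]$ with $t\in\p^m$. The claim follows. The equation $t'-t=1/C$ also shows that $R=-R$ if $m\le c$, and that $R$ and $-R$ are disjoint if $m>c$.

If $m\le c$, then $\Theta(\Phi)=\Theta(\Phi\one_R)$. Suppose $m>c$, so that $\pi$ is compatible. A lift $z$ of $-1$ acts on $\mathcal S(\mathbb V)$ by a scalar times $Q\mapsto-Q$. It acts on both $\Phi$ and $\pi$ by $(\ve_1\chi)(z)$. Hence $\Theta(\Phi\one_{-R})=\Theta(\Phi\one_R)$, and $\Theta(\Phi)=2\Theta(\Phi\one_R)$.

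Let $u$ be the newvector of $\tau\otimes\chi^{-1}$, viewed in $\tau$. It is fixed by $\mathbf y(\p^m)$, because $f\le m$. We normalize its Kirillov function to equal $\chi$ on $\oo^\times$ \cite{Cas}. By \eqref{eq:period},
\[
\langle\Theta(\Phi\one_R),u\rangle=q^{-m}\Lambda(u'),\qquad u'=\int\beta(C)\,\tau(\mathbf x(-C))u\,dC .
\]
If $c\ge1$, the Kirillov function of $u'$ is $\one_{\oo^\times}$. If $c=0$, then $u'=u$, whose zeta integral is $L(s,\tau)$. In both cases $\Lambda(u')\ne0$.
\end{proof}

\subsection{The Hecke module at every level}

\begin{thm}\label{thm:action}
Let $\pi$ be compatible and $n\ge n_0$. Then $V_\eta^{K_n}(\pi)$ is a multiplicity-free $H_n(\eta)$-module. It has one eigenline for each constituent of $I(n)$ that occurs in $\pi$, and these constituents are as follows.
\begin{enumerate}
\item Let $\Omega$ be ordinary, with any leading element $\xi$. Then $\sigma_\Omega$ occurs in $\pi$ if and only if
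\[
f\le m(\Omega)\qquad\text{and}\qquad\pi\text{ is $\xi$-generic.}
\]
If $\pi$ is not an even Weil representation, the second condition says that $\epsilon(\frac12,\Wd(\pi)\otimes\chi_\xi)=\eta_\xi(-1)$, and it follows from the first when $m(\Omega)\le c_\xi$.
\item Let $\Omega_0$ be special. An irreducible principal series with $f=0$ contains both constituents of $\sigma_{\Omega_0}$. For $c_a=0$, the representation $\omega_a^+$ contains only $\sigma^a$, and $\mathrm{St}_a$ contains only its complement. These are all the compatible $\pi$ with $f\le1$. If $f\ge2$, neither constituent occurs.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertions follow from Proposition~\ref{prop:multone} and Theorem~\ref{thm:algebra}. An eigenvector belonging to a block $\Omega$ generates $\rho_\Omega$ under $\ov{K_1}$. So it is killed by $\ell_\xi$ unless $\xi\in\Omega$.

(1) If both conditions hold, Proposition~\ref{prop:whittaker}(2) gives $\ell_\xi(V_0)\ne0$. By the preceding remark, $\sigma_\Omega$ occurs.

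The root number criterion is (W2). Suppose that $f\le m(\Omega)\le c_\xi$ and that $\pi$ is not an even Weil representation. By (W1) there is a $\xi$-generic $\pi'$ with $\Wd(\pi')=\Wd(\pi)$. By Proposition~\ref{prop:whittaker}(2), $\pi'$ has a nonzero vector of type $\eta$, so it is compatible. Then $\pi'\simeq\pi$ by (W2), and $\pi$ is $\xi$-generic.

Conversely, suppose that $\sigma_\Omega$ occurs, with eigenvector $v$. Since $\int_\oo\lambda_\Omega(t)\psi(\xi t)\,dt\ne0$, we get from \eqref{eq:sheaf} that $\ell_{\xi'}(v)\ne0$ for some $\xi'\in\xi+\oo$. This $\xi'$ is a leading element of $\Omega$. So $f\le m(\Omega)$ by Proposition~\ref{prop:whittaker}(1). If the level of $\Omega$ exceeds $2e$, then $\xi'/\xi$ is a square and $\pi$ is $\xi$-generic. If the level is $2e$, then $1\le m(\Omega)\le\min\{c_\xi,c_{\xi'}\}$ by Lemma~\ref{lem:blocks}. This excludes $\pi=\omega_{\xi'}^+$, for which $f=2c_{\xi'}$. The previous paragraph then shows that $\pi$ is $\xi$-generic.

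(2) Suppose a constituent occurs, with eigenvector $v$. If $v$ is not fixed by $y(\p^{n_0-1})$, then \eqref{eq:sheaf} gives $\ell_\xi(v)\ne0$ for a leading element $\xi$ of $\Omega_0$. So $f\le1$, by Lemma~\ref{lem:blocks}(3) and Proposition~\ref{prop:whittaker}(1). If $v$ is fixed by $y(\p^{n_0-1})$, then $n_0=1$, since the spectrum $\Omega_0$ has leading elements. In that case $p$ is odd, $\eta=\ve_1$ and $v$ is spherical. Thus $\pi$ is a constituent of an unramified principal series, and again $f\le1$.

Now assume $f\le1$. If $\pi=\omega_a^+$, this means $c_a=0$. Otherwise $\Wd(\pi)\otimes\eta_1$ has unramified central character. It is therefore unramified, or an unramified twist of the Steinberg representation. By (W3) we obtain the stated list, because $\omega_a^-$ is not compatible when $c_a=0$.

A full principal series induced from a character extending $\eta$ restricts to $\Ind_{\ov{B_0}}^{\ov K}\eta$. So it contains each of the two constituents once. Finally, a vector in $V_\eta^{K_{n_0}}(\omega_a^+)$ is supported on $\p^{\nu-e}$, and its Fourier transform is supported on $\oo$. It is thus a multiple of $\phi_a$. Hence $\omega_a^+$ contains only $\sigma^a$, and $\mathrm{St}_a$ contains only the complement.
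\end{proof}

The next corollary gives the dimension of every fixed space, and so also the least level $n\ge n_0$ at which it is nonzero.

\begin{cor}\label{cor:dim}
Let $\pi$ be compatible. For $n>n_0$,
\[
\dim V_\eta^{K_n}(\pi)-\dim V_\eta^{K_{n-1}}(\pi)=\frac1{2q^e}\sum_\xi\kappa(n-c_\xi).
\]
The sum is over the $\xi\in\varpi^{-n}\oo^\times/\oo^{\times2}$ such that $\pi$ is $\xi$-generic and $m(n,c_\xi)\ge f$. If $\pi$ is not an even Weil representation, then
\[
\dim V_\eta^{K_{n_0}}(\pi)=\max\{0,\ n_0-e+1-f\}.
\]
For $\pi=\omega_a^+$ this last dimension is $1$ if $c_a=0$, and $0$ otherwise.
\end{cor}

\begin{proof}
The first formula counts blocks, as in Theorem~\ref{thm:algebra}(3). At level $n_0$, the integers $m(\Omega)$ run once through $m(\Omega_0),\dots,n_0-e$, and the ordinary blocks satisfy $1\le m(\Omega)\le c_\xi$. So no ordinary block of this level occurs in an even Weil representation. In any other $\pi$, such a block occurs exactly when $f\le m(\Omega)$. If $\Omega_0$ is ordinary, then $m(\Omega_0)\le c(\eta_1^2)\le f$. If it is special, it contributes $\max\{0,2-f\}$ eigenlines. The formulas follow.
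\end{proof}

\begin{remark}
In the setting of \cite{BKP}, the operator $\mathcal W_{n-1}$ of that paper acts on the eigenline with leading element $\xi$ of order $-n$ by $\bigl(\frac{-p^n\xi}p\bigr)\sqrt{p^*}$. Theorem~\ref{thm:action} thus also decides which of the two opposite signs found there belongs to a given supercuspidal representation.
\end{remark}

\subsection{Newvectors}
An eigenvector belonging to a block $\Omega$ can exist only if $f\le m(\Omega)$. We call it \emph{new} if $f=m(\Omega)$. Fix a lift $\tilde h$ of $h(\varpi)$, and define operators on $V_0$ by
\[
\mathcal P_j=q^{-j}\int_{\p^{-j}}\pi(x(b))\,db,\qquad\mathcal U=\pi(\tilde h)\mathcal P_2=\int_\oo\pi(x(b)\tilde h)\,db .
\]

\begin{thm}\label{thm:new}
Let $\pi$ be unitary, and let $v\in V_0$ be an eigenvector belonging to a block $\Omega$ with leading element $\xi$.
\begin{enumerate}
\item Suppose $\Omega\ne\Omega_0$. Put $j=2$ if $m(\Omega)\le c_\xi$, and $j=1$ otherwise. Then $v$ is new if and only if $\mathcal P_jv=0$.
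\item If $\Omega=\Omega_0$ is ordinary, then $v$ is new.
\item If $\Omega=\Omega_0$ is special, then $v$ is new if and only if $\mathcal Uv=q^{-3/2}\ve_a(\tilde h)v$ for some $a$ with $c_a=0$.
\end{enumerate}
\end{thm}

\begin{proof}
For an eigenvector $v'\in V_0$ we have $\langle\mathcal Uv,v'\rangle=\langle\pi(\tilde h)v,v'\rangle$. Comparing characters of $y(\p)$, we see that $\mathcal Uv$ involves only eigenlines whose blocks meet $\varpi^2\Omega$.

(1) Let $n$ be the level of $\Omega$. The description of the blocks gives $m(\Omega)\ge2$, and the choice of $j$ gives $m(n-j,c_\xi)=m(\Omega)-1$. On $V_0$, the functional $\ell_\xi$ is nonzero and kills all eigenlines but $\C v$. So it is a multiple of $\langle\cdot,v\rangle$. Since $\mathcal P_j$ is the orthogonal projection of $V_0$ onto $V_j$,
\[
\mathcal P_jv\ne0\iff\ell_\xi(V_j)\ne0 .
\]
If $f<m(\Omega)$, this holds by Proposition~\ref{prop:whittaker}(2). Conversely, assume that it holds. For $j=1$, Proposition~\ref{prop:whittaker}(1) gives $f<m(\Omega)$.

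For $j=2$ we have $\mathcal Uv\ne0$. So it suffices to show that $m(\Omega')<m(\Omega)$ for every block $\Omega'$ meeting $\varpi^2\Omega$. If $n=n_0$, this follows from $\varpi^2L_i\subset L_{i+1}$. If $n=n_0+1$, then $c_\xi\ge n_0$ by \eqref{eq:parity}, so $m(\Omega)>n_0-e\ge m(\Omega')$. If $n\ge n_0+2$, then either $\Omega'$ is special or $m(\Omega')=m(n-2,c_\xi)$.

(2) We have $m(\Omega_0)\le c(\eta_1^2)\le f$.

(3) By Theorem~\ref{thm:action}(2), $\pi$ embeds in a principal series induced from a character $\tilde\mu$ extending $\eta$. We have $f=1$ exactly when $\pi=\mathrm{St}_a$, that is, when $\tilde\mu=\ve_a|\cdot|^{1/2}$ with $c_a=0$. In the induced model, evaluation at $1$ is nonzero on every nonzero $\ov K$-submodule and is $(\ov{B_0},\eta)$-equivariant. So $v(1)\ne0$. Since $(\mathcal Uv)(1)=q^{-1}\tilde\mu(\tilde h)v(1)$, the stated equation forces $\tilde\mu=\ve_a|\cdot|^{1/2}$.

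Conversely, $\mathrm{St}_a$ has a single eigenline belonging to $\Omega_0$, and $\varpi^2\Omega_0\subset\Omega_0$. So $v$ is an eigenvector of $\mathcal U$, and evaluation at $1$ gives the eigenvalue.
\end{proof}

\section{Relation with Forms of Half-Integral Weight}

Let $k\ge1$, let $N=\prod p^{n_p}$ be divisible by $4$, and let $\chi$ be any even Dirichlet character modulo $N$. Put $\chi_0=\chi\cdot\bigl(\frac{-4}{\cdot}\bigr)^k$. Let $S=S_{k+1/2}(N,\chi)$; for $k=1$ we take the orthogonal complement of the unary theta series.

Adelization \cite{W2} identifies $S$ with a space of genuine cusp forms of lowest weight $k+\frac12$. These forms are spherical at $p\nmid N$ and of type $(\ov{K_{n_p}},\eta^{(p)})$ at $p\mid N$. Here $\eta_1^{(p)}$ is, up to inversion, the $p$-component of $\chi_0$. The algebras $H_{n_p}(\eta^{(p)})$ therefore act on $S$, and they commute with the $T(p^2)$ for $p\nmid N$. By Theorem~\ref{thm:algebra},
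\[
S=\bigoplus_\sigma S(\sigma),
\]
where $\sigma=(\sigma_p)_{p\mid N}$ runs over the tuples of constituents of the $I(n_p)$, and $S(\sigma)$ is the joint eigenspace.

For a newform $g$ of weight $2k$ and nebentypus $\chi^2$, let $M_g$ be its level. Let $\tau=\otimes\tau_v$ be the twist of its automorphic representation by $\chi_0^{-1}$, a representation of $\PGL_2$.

\begin{thm}\label{thm:global}
There is an isomorphism $S(\sigma)\simeq\bigoplus_g\C g$ carrying $T(p^2)$ to $T(p)$ for $p\nmid N$. The sum contains, exactly once, each normalized newform $g$ of weight $2k$ and nebentypus $\chi^2$ which is unramified outside $N$ and satisfies the following at each $p\mid N$.
\begin{enumerate}
\item If $\sigma_p=\sigma_\Omega$, with $\Omega$ ordinary and $\xi$ a leading element, then $\ord_pM_g\le m(\Omega)$ and $\epsilon(\frac12,\tau_p\otimes\chi_\xi)=\eta^{(p)}_\xi(-1)$.
\item If $\sigma_p$ belongs to the special block, then either $p\nmid M_g$, or $\tau_p\simeq\mathrm{St}\otimes\chi_a$ with $c_a=0$ and $\sigma_p\not\simeq\sigma^a$.
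\end{enumerate}
If $\sigma_p$ belongs to $\Omega$, the part of $S(\sigma)$ on which $\ord_pM_g=m(\Omega)$ is spanned by the forms satisfying the condition of Theorem~\ref{thm:new}. For $\Omega\ne\Omega_0$ it is the kernel in $S(\sigma)$ of
\[
U(p^j):\ \sum a(r)e^{2\pi irz}\longmapsto\sum a(p^jr)e^{2\pi irz}.
\]
\end{thm}

\begin{proof}
By Waldspurger \cite{W1,W3}, the genuine cuspidal spectrum orthogonal to the unary theta series is multiplicity free. It consists of those $\otimes\pi_v$ for which $\otimes\Wd(\pi_v)$ is cuspidal and the central character is trivial on $-1\in\SL_2(\Q)$. (This is a restatement of the usual root number condition.) The Shimura lift is the twist of $\otimes\Wd(\pi_v)$ by $\chi_0$, and lowest weight $k+\frac12$ corresponds to weight $2k$.

Fix $g$. The components $\pi_\infty$ and $\pi_p$ for $p\nmid N$ are then prescribed. By (W2), at each $p\mid N$ at most one $\pi_p$ with $\Wd(\pi_p)=\tau_p$ is compatible. When all these components exist, their product is automorphic, since the condition at $-1$ amounts to $\chi(-1)=1$. So the multiplicity of $g$ in $S(\sigma)$ is the product of the multiplicities of $\sigma_p$ in $\pi_p$.

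These are given by Theorem~\ref{thm:action}. In case (1), observe that the unique $\xi$-generic preimage of $\tau_p$ is compatible exactly when the stated sign condition holds. The last assertions follow from Theorem~\ref{thm:new}, since $\mathcal P_j$ retains exactly the Fourier coefficients of index divisible by $p^j$.
\end{proof}

\end{document}
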